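# Knudsen's lemma and stabilization by a residual ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Knudsen's Main Lemma on the ideal of a section of a family of nodal curves. We cut the family by a divisor of local degree two containing the section. The ideal of the section and the residual ideal then play symmetric roles, and each is the dual of the other. The proof takes place in the Zariski local ring and rests on Nakayama's lemma and the local criterion of flatness. We deduce the stabilization theorem without deformation theory. We also prove, independently, Knudsen's description of the hull of a pointed node.

## 1. Statements and previous work

A *nodal family* is a flat, finitely presented morphism $\pi:C\to S$ whose geometric fibres are reduced curves with at most ordinary double points.

Let $A\to R$ be a flat map of noetherian rings, let $P$ be a finite $R$-module, and put $P^\vee=\operatorname{Hom}_R(P,R)$. Following Knudsen ([K1, Appendix]; see also [I, §3]), $P$ is *stably reflexive* if, for every $A$-module $N$:

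- **(a)** the natural map $P^\vee\otimes_AN\to\operatorname{Hom}_R(P,R\otimes_AN)$ is bijective;
- **(b)** the natural map $P\otimes_AN\to\operatorname{Hom}_R(P^\vee,R\otimes_AN)$ is bijective;
- **(c)** $\operatorname{Ext}^i_R(P,R\otimes_AN)=\operatorname{Ext}^i_R(P^\vee,R\otimes_AN)=0$ for all $i>0$.

For sheaves, these conditions are imposed on affine opens.

**Theorem A** (the Main Lemma of [K2]). *Let $\pi:C\to S$ be a nodal family over a noetherian scheme, and let $\Delta$ be a section defined by an ideal $\mathcal J$. Then:*

1. *$\mathcal J$ is stably reflexive with respect to $\pi$.*
2. *Multiplication identifies the sheaf of sections of the total quotient ring sheaf that multiply $\mathcal J$ into $\mathcal O_C$ with $\mathcal J^\vee$.*
3. *$\Delta^*(\mathcal J^\vee/\mathcal O_C)$ is invertible.*

Now let $(C\to S;s_1,\dots,s_n)$ be a stable $n$-pointed curve of genus $g$ over any scheme. Let $\Delta$ be an arbitrary further section, with ideal $\mathcal J$. Put $\Sigma=s_1+\dots+s_n$ and
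$$
\mathcal K=\operatorname{coker}\bigl(\mathcal O_C\xrightarrow{\ r\mapsto(r,r)\ }\mathcal J^\vee\oplus\mathcal O_C(\Sigma)\bigr),\qquad C^s=\operatorname{Proj}_C\operatorname{Sym}\mathcal K .
$$
The sheaf $\mathcal K$ has the quotients $\mathcal L_s=\mathcal O_C(\Sigma)/\mathcal O_C$ and $\mathcal L_\Delta=\mathcal J^\vee/\mathcal O_C$.

**Theorem B** ([K2, Theorems 5.1 and 5.2]). *The surjections $s_i^*\mathcal K\to s_i^*\mathcal L_s$ and $\Delta^*\mathcal K\to\Delta^*\mathcal L_\Delta$ define sections that make $C^s\to S$ a stable $(n+1)$-pointed curve of genus $g$. The construction commutes with base change, and so defines a functor $\overline{\mathcal C}_{g,n}\to\overline{\mathcal M}_{g,n+1}$.*

The remaining main result of [K2], on the hull of a pointed node, is Theorem C in §4.

### Previous proofs

Theorems A and B go back to [K1], where a claim about deformations of a pointed node was left unproved. Knudsen completed the argument in [K2]. He puts the node in formal normal form, computes the hull, and studies the resulting model with Eisenbud's theorem on matrix factorizations. He then uses the appendix of [K1] to deduce stable reflexivity and to descend it from the completion.

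The most economical route previously known to me combines two other works.

- Ile [I, Theorem 6.1] proves Theorem A without coordinates, for all one-dimensional Gorenstein fibres. His approach uses local duality on the fibres and a fibrewise characterization of stable reflexivity. That characterization is proved with the Ogus–Bergman base change theorem and the Auslander transpose. He also extends stabilization to plane curve singularities [I, Proposition 6.11].
- Esteves and Pacini [EP, §5] treat the projectivization of a relatively torsion-free rank-one sheaf. They obtain flatness from a lemma of Esteves and Kleiman [EP, Lemma 5.3]. Explicit local models appear earlier in Jarvis [J].

### What is new

The statements are Knudsen's. The main contribution is the proof of Theorem A. It verifies (a), (b) and (c) directly from one relation $xx'\in(y)$, which is obtained by lifting a relation from the closed fibre. It needs no normal form for the family, completion of the base, descent, duality theorem, base change theorem for Ext, or general theory of stably reflexive modules.

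The same relation gives one presentation of $C^s$ that covers both nodes and marked points. Flatness then follows by looking at a leading coefficient.

The use of residual ideals to compute duals is the basic idea of linkage [PS]. The elements $x,x'$ form an exact pair of zero divisors modulo $y$, in the sense of [HS]. The fraction $\epsilon$ in Knudsen's Key Example is an instance of our $x'/y$; here we construct it without first reducing to that example. Presenting the ideal of a projectivization by the module of relations, as in §3, is also the idea of the Esteves–Kleiman lemma.

### The flatness criterion

We use the following textbook result [M, Theorem 22.5].

**(F)** *Let $(A,\mathfrak m)\to R$ be a local map of noetherian local rings. Let $f:P\to Q$ be a map of finite $R$-modules, with $Q$ flat over $A$. If $P/\mathfrak mP\to Q/\mathfrak mQ$ is injective, then $f$ is injective and its cokernel is flat over $A$.*

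In particular, $f\otimes_AN$ is then injective for every $A$-module $N$.

## 2. Proof of Theorem A

Since $C$ is noetherian, all the assertions can be checked on stalks. They are trivial off the section. So fix $p=\Delta(s)$ and put
$$
(A,\mathfrak m,k)=\mathcal O_{S,s},\qquad R=\mathcal O_{C,p},\qquad J=\mathcal J_p .
$$
The section gives $R=A\oplus J$ as $A$-modules. Hence $\mathfrak mR\cap J=\mathfrak mJ$. The local ring $\bar R=R/\mathfrak mR$ of the fibre has maximal ideal $\mathfrak n=J/\mathfrak mJ$ and residue field $k$.

### Step 1. A divisor of degree two

*There are $x,y\in J$ such that $y$ is a nonzerodivisor on $\bar R$ and $\bar R/y\bar R=k[x]/(x^2)$.*

If $p$ is a smooth point of the fibre, let $x$ lift a uniformizer and take $y=x^2$.

If $p$ is a node, the completed local ring of the geometric fibre is $O=\bar k[[u,v]]/(uv)$. It is faithfully flat over $\bar R$, and $\mathfrak nO=(u,v)$. The plane $\mathfrak n/\mathfrak n^2$ contains at least three $k$-lines. So some $y\in J$ has linear term $\alpha u+\beta v$ in $O$ with $\alpha\beta\ne0$. After reparametrizing the two branches, $y=u+v$ in $O$. Thus $y$ is a nonzerodivisor of colength two in $O$, and hence in $\bar R$. Let $x\in J$ lift a generator of $\mathfrak n/y\bar R$.

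In both cases $J=(x,y)$, by Nakayama's lemma.

### Step 2. The residual ideal

By Step 1,
$$
x^2\in(yR+\mathfrak mR)\cap J=yR+\mathfrak mJ=yR+x\,\mathfrak mR .
$$
Choose $c\in\mathfrak mR$ with $x^2-cx\in yR$, and put
$$
x'=x-c,\qquad J'=(x',y).
$$
Then $xx'\in yR$, so there are multiplication maps
$$
R\xrightarrow{\ y\ }R,\qquad R/J'\xrightarrow{\ x\ }R/yR,\qquad R/J\xrightarrow{\ x'\ }R/yR .
$$
The first is injective modulo $\mathfrak m$, so $R/yR$ is $A$-flat by (F). Modulo $\mathfrak m$, each of the other two is the injection $k\to k[x]/(x^2)$ with $1\mapsto x$. So (F) applies to all three maps.

Let $N$ be any $A$-module and put $M=R\otimes_AN$. The three maps stay injective after tensoring with $N$. Thus $y$ is injective on $M$, and for $m\in M$,
$$
xm\in yM\iff m\in J'M,\qquad\quad x'm\in yM\iff m\in JM. \tag{1}
$$
The cokernels $R/J$ and $R/J'$ are $A$-flat, so also
$$
J\otimes_AN=JM,\qquad J'\otimes_AN=J'M. \tag{2}
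$$
All these statements are symmetric in $(x,J)$ and $(x',J')$.

### Step 3. The duals

A homomorphism $\varphi:J\to M$ satisfies $y\varphi(j)=j\varphi(y)$. It is therefore the map $j\mapsto jm/y$, where $m=\varphi(y)$. Conversely, an element $m\in M$ defines such a map exactly when $xm\in yM$. By (1), this means $m\in J'M$.

By (2) and symmetry, the pairing $J\times J'\to R$, $(j,j')\mapsto jj'/y$, therefore induces isomorphisms
$$
J'\otimes_AN\xrightarrow{\sim}\operatorname{Hom}_R(J,M),\qquad J\otimes_AN\xrightarrow{\sim}\operatorname{Hom}_R(J',M). \tag{3}
$$
Taking $N=A$ identifies $J'$ with $J^\vee$. Under this identification, (3) is precisely (a) and (b).

We have also shown that every element of $J^\vee$ is multiplication by a fraction. The fraction is unique, because $J$ contains the nonzerodivisor $y$. This proves assertion 2.

Explicitly, put $\epsilon=x'/y$. Using (1) once more,
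$$
J^\vee=y^{-1}J'=R+R\epsilon,\qquad\text{and}\qquad r\epsilon\in R\iff r\in J\quad(r\in R). \tag{4}
$$
Hence $J^\vee/R\cong R/J=A$, which proves assertion 3.

### Step 4. Vanishing of Ext

By (4), the sequence
$$
0\to J\xrightarrow{\ j\mapsto(j,\,-\epsilon j)\ }R^2\xrightarrow{\ (a,b)\mapsto ax'+by\ }J'\to0
$$
is exact. The restriction map $M^2=\operatorname{Hom}_R(R^2,M)\to\operatorname{Hom}_R(J,M)$ sends $(m_1,m_2)$ to the homomorphism whose value at $y$ is $ym_1-x'm_2$. By Step 3 it is surjective. Therefore
$$
\operatorname{Ext}^1_R(J',M)=0,\qquad \operatorname{Ext}^{i+1}_R(J',M)\cong\operatorname{Ext}^i_R(J,M)\quad(i\ge1).
$$
The same holds with $J$ and $J'$ exchanged. Induction on $i$ gives (c), which completes assertion 1. ∎

**Example.** On the curve $uv=ab$ with section $(u,v)=(a,b)$, take $y=u+v-a-b$. The line $y=0$ meets the curve in the two sections $(a,b)$ and $(b,a)$. Here $x=u-a$, $x'=u-b$ and $xx'=uy$. The ideal of each of these sections is the dual of the ideal of the other.

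## 3. Proof of Theorem B

### Base change and the sections

Suppose first that $S$ is noetherian. Work on affine opens $\operatorname{Spec}R\to\operatorname{Spec}A$, and let $A'$ be any $A$-algebra. Since $R/J$ is $A$-flat, the ideal of the pulled-back section is $J\otimes_AA'$. By (a), its dual is
$$
\operatorname{Hom}_R(J,R\otimes_AA')=J^\vee\otimes_AA' .
$$
So the map $\mathcal O_C\to\mathcal J^\vee$ commutes canonically with every base change. So does $\mathcal O_C\to\mathcal O_C(\Sigma)$, since $\Sigma$ is a relative Cartier divisor. The same follows for $\mathcal K$, its two quotients, and $C^s$.

The sheaf $s_i^*\mathcal L_s=s_i^*\mathcal O_C(\Sigma)$ is invertible, and $\Delta^*\mathcal L_\Delta$ is invertible by Theorem A. So the given surjections define sections of $C^s$, compatibly with base change. Since $\mathcal K$ is coherent, $C^s\to S$ is proper and finitely presented.

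For general $S$, the proper nodal family and its sections come, locally on $S$, from a noetherian base, with the $s_i$ disjoint and in the smooth locus. This is standard noetherian approximation ([EGA, §8 and 11.2.6]; [St, "Families of nodal curves"]). Comparison with this model gives all the preceding conclusions over $S$.

It remains to prove flatness over a noetherian base, where stability plays no role, and to examine the geometric fibres.

### Equations

Off $\Delta(S)$ we have $\mathcal K\cong\mathcal O_C(\Sigma)$, so $C^s\to C$ is an isomorphism there.

At $p\in\Delta(S)$, let $A,R,J$ be as in §2. Let $\epsilon\in J^\vee$ be any element generating $J^\vee/R\cong R/J$. Let $z$ be a local equation of $\Sigma$, with $z=1$ if $p\notin\Sigma$. Then $K=\mathcal K_p$ is generated by the classes
$$
T=[\epsilon,0],\qquad U=[0,-1/z],
$$
because $[1,0]=zU$. A relation $aT+bU=0$ means that $(a\epsilon,-b/z)=(r,r)$ for some $r\in R$. Equivalently, $a\in J$ and $b=-z\epsilon a$. Hence
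$$
\operatorname{Sym}K=R[T,U]\big/\bigl(jT-z(\epsilon j)U:\ j\in J\bigr). \tag{5}
$$
The lift of $\Delta$ is given by $U=0$. If $s_i$ passes through $p$, its lift is given by $z=T=0$.

### Flatness

By (5), $\operatorname{Sym}K$ is the cokernel of
$$
\theta:J[T,U]\to R[T,U],\qquad f\mapsto(T-z\epsilon U)f .
$$
For every $A$-module $N$ we have $J\otimes_AN\subset R\otimes_AN$. The map $\theta\otimes_AN$ raises the degree in $T$ by one and preserves the leading coefficient in $T$. So it is injective. Since $R[T,U]$ is $A$-flat,
$$
\operatorname{Tor}_1^A(\operatorname{Sym}K,N)=\ker(\theta\otimes_AN)=0 .
$$
Thus $\operatorname{Sym}K$ is $A$-flat, and so is its Proj.

### Geometric fibres

By base change we may take $S=\operatorname{Spec}k$ with $k$ algebraically closed. Let $p$ be the image of $\Delta$. We may replace $R$ by its completion. This commutes with duals of finite modules, and it changes neither the fibre of $C^s$ over $p$ nor the completed local rings along that fibre. There are three cases.

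*The point $p$ is smooth and unmarked.* Then $K=J^\vee$ is free of rank one. So $C^s=C$, with $p$ as the new marked point.

*The point $p$ is $s_i$.* Take $R=k[[t]]$, $z=t$ and $\epsilon=1/t$. The equation in (5) is
$$
t(T-U)=0 .
$$
So a projective line is attached to $C$ at $p$, by a node at $[T:U]=[1:1]$. It carries the lift of $s_i$ at $[0:1]$ and the lift of $\Delta$ at $[1:0]$.

*The point $p$ is a node.* Take $R=k[[u,v]]/(uv)$ and $z=1$. Steps 2 and 3 of §2 apply to this ring with $y=u+v$ and $x=x'=u$. Then $\epsilon u=u$ and $\epsilon v=0$, so the equations in (5) are
$$
u(T-U)=0,\qquad vT=0 .
$$
The fibre over $p$ is a projective line. Near $[0:1]$ the equations become $u=0$ and $vT=0$. Near $[1:1]$ they become $v=0$ and $u(T-U)=0$. Elsewhere on the line they become $u=v=0$. Thus the two branches at $p$ are separated and joined by the line, through two distinct nodes. The lift of $\Delta$ is the smooth point $[1:0]$.

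In every case $C^s$ is connected and nodal of genus $g$, with $n+1$ distinct smooth marked points. On the normalization, each old component keeps all its special points (marked points and preimages of nodes). The new line, if there is one, has three special points. Hence the pointed curve is stable. ∎

## 4. The hull of a pointed node

Nothing above depends on this section. We include it so that all the main results of [K2] are proved here. The argument is the usual infinitesimal one, as in [K2], shortened by making no use of the section while lifting coordinates. This reflects Ile's general construction of pointed versal families from unpointed ones [I].

Let $\Lambda$ be a complete noetherian local ring with residue field $k$. Let $q=X^2+\gamma XY+\delta Y^2\in\Lambda[X,Y]$, with $\gamma^2-4\delta$ a unit. Put $R_0=k[[X,Y]]/(q)$, with maximal ideal $\mathfrak n$. The hypothesis says that the partial derivatives $q_X,q_Y$ form a basis of $\mathfrak n/\mathfrak n^2$.

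Let $(A,\mathfrak m)$ be an artinian local $\Lambda$-algebra with residue field $k$. A *pointed deformation* over $A$ is a flat complete local $A$-algebra $R$, with an identification $R/\mathfrak mR=R_0$ and an $A$-algebra map $\Delta:R\to A$. Let $F(A)$ be the set of their isomorphism classes.

**Theorem C** ([K2, Proposition 2.1]). *Put $H=\Lambda[[\sigma,\tau]]$. The algebra*
$$
H[[X,Y]]/\bigl(q(X,Y)-q(\sigma,\tau)\bigr),\qquad\text{with section }(X,Y)\mapsto(\sigma,\tau),
$$
*is flat over $H$ and is a hull for $F$. Up to isomorphism, it depends only on the reduction of $q$ to $k$.*

Being a hull means that $\operatorname{Hom}_\Lambda(H,-)\to F$ is smooth, and bijective on the dual numbers [S].

*Proof.* Flatness follows from (F), applied to multiplication by the equation on $H[[X,Y]]$.

For $s,t\in\mathfrak m$, let $R_{s,t}$ be the deformation obtained by setting $(\sigma,\tau)=(s,t)$. A *frame* of a pointed deformation $R$ is a pair $u,v\in R$ that lifts $X,Y\in R_0$ and satisfies $q(u,v)\in A$.

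Given a frame, put $(s,t)=(\Delta u,\Delta v)$. Applying $\Delta$ shows that $q(u,v)=q(s,t)$, so we get a map of pointed deformations $R_{s,t}\to R$. It is bijective modulo the nilpotent ideal $\mathfrak m$, and its target is flat, so it is bijective. Thus isomorphisms $R_{s,t}\cong R$ correspond to frames with $(\Delta u,\Delta v)=(s,t)$.

*Smoothness.* It suffices to lift a frame of $R/IR$ to $R$, where $I\subset\mathfrak m$ is an ideal with $I\mathfrak m=0$. Take any lifts $u,v$, so that $q(u,v)\in A+IR$. With the derivatives evaluated at $(u,v)$, we have $R=A+q_XR+q_YR+\mathfrak mR$. Hence
$$
q(u,v)=c+aq_X+bq_Y\qquad\text{with }c\in A,\ a,b\in IR .
$$
Since $I^2=0$, we get $q(u-a,v-b)=c$. So $(u-a,v-b)$ is the required frame.

*Dual numbers.* Let $A=k[e]/(e^2)$. Every $R$ has a frame, by the preceding paragraph. We must show that $(\Delta u,\Delta v)$ is independent of the frame. If $(u+ea,v+eb)$ is another frame, then $e(aq_X+bq_Y)\in A$. By flatness, the image of $aq_X+bq_Y$ in $R_0$ lies in $k$. It also lies in $\mathfrak n$, so it is zero. As $q_X,q_Y$ are a basis of $\mathfrak n/\mathfrak n^2$, the elements $a,b$ are nonunits. Hence $\Delta(ea)=\Delta(eb)=0$.

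*Independence of the lifting.* Let $q'=X^2+\gamma'XY+\delta'Y^2$ have the same reduction as $q$. The identity $q(X+aY,bY)=q'(X,Y)$ amounts to
$$
2a+\gamma b=\gamma',\qquad a^2+\gamma ab+\delta b^2=\delta' .
$$
Over $k$ this system has the solution $(0,1)$, with Jacobian determinant $4\delta-\gamma^2\neq0$. By Hensel's lemma the solution lifts to $\Lambda$. Making this linear substitution in both $(X,Y)$ and $(\sigma,\tau)$ identifies the two pointed families. ∎
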